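\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\MV}{V}
\DeclareMathOperator{\Ent}{H}

\title{Sharp correlation inequalities for linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak proved a correlation inequality for the number of linear extensions of a poset under deletion of two minimal elements. We obtain sharp two-sided inequalities for deletion of arbitrary elements, of arbitrary subsets, and of families of subsets, and we determine all their equality cases. In particular, we prove the lower bound $\frac12$ conjectured by Chan and Pak. We also show that their extended Stanley inequality holds for sets of minimal elements and fails in general.
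\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A minimal element is easy to delete from a poset: one just conditions on its coming first. An element in the middle offers no such interpretation, and correlation inequalities tend to stay away from it. The chain polytope, however, does not know which elements are minimal. In this paper we use it to remove the minimality assumption from an inequality of Chan and Pak, and then to pass from two elements to any number of subsets, keeping the constants optimal.

\subsection{Linear extensions}\label{ss:intro-LE}
Let $P=(X,\prec)$ be a poset with $|X|=n$ elements. We write $e(P)$ for the number of its \emph{linear extensions}, that is, of order-preserving bijections $f:X\to\{1,\dots,n\}$. For distinct $x,y\in X$, define the \emph{deletion ratio}
\[
\rho(P,x,y)\ :=\ \frac{e(P)\cdot e(P-x-y)}{e(P-x)\cdot e(P-y)}\,,
\]
where all subposets are induced. Our starting point is the following result.

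\begin{thm}[{Chan--Pak \cite[Thm~1.1]{CP}}]\label{t:CP}
If $n>2$ and $x,y$ are distinct minimal elements of~$P$, then $\frac{n}{n-1}\le\rho(P,x,y)\le 2$.
\end{thm}

Chan and Pak conjectured that $\rho(P,x,y)\ge\frac12$ when $x$ is minimal and $y$ is maximal \cite[Conj.~8.1]{CP}. They also asked for the equality conditions in Theorem~\ref{t:CP}, see \cite[\S8.9]{CP}. The next theorem proves the conjecture and finds the equality cases of the upper bound, with no assumption on $x$ and~$y$.

\begin{thm}[see \S\ref{ss:proof-main}]\label{t:two}
Let $P=(X,\prec)$ be a poset with $n$ elements, and let $x,y\in X$ be any two distinct elements. Then:
\begin{equation}\label{eq:two}
\frac{n}{2(n-1)}\ \le\ \rho(P,x,y)\ \le\ 2.
\end{equation}
The lower bound is an equality if and only if $P=C_2+Q$, where $C_2$ is a chain on $\{x,y\}$. The upper bound is an equality if and only if $P=Q\oplus A_2\oplus Q'$, where $A_2$ is the antichain on $\{x,y\}$. Here $Q$ and $Q'$ are arbitrary, possibly empty, posets.
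\end{thm}

Of these two extremal pairs, one is comparable and the other is not. Knowing which kind of pair we have improves exactly one constant.

\begin{thm}[see \S\ref{ss:proof-incomp}]\label{t:incomp}
If $x,y\in X$ are incomparable, then:
\begin{equation}\label{eq:incomp}
\rho(P,x,y)\ \ge\ \frac{2n}{3(n-1)}\,.
\end{equation}
Over all finite posets, the infimum and the supremum of $\rho(P,x,y)$ are $\frac23$ and $2$ for incomparable pairs, and $\frac12$ and $2$ for comparable pairs.
\end{thm}

\subsection{Multiple subsets}\label{ss:intro-subsets}
For $A\subseteq X$, let $e(A)$ be the number of linear extensions of the induced subposet on~$A$, with $e(\varnothing)=1$.

\begin{thm}[see \S\ref{ss:proof-main}]\label{t:sets}
Let $A,B\subseteq X$ be arbitrary subsets, and let $a:=|A-B|$, $b:=|B-A|$. Then:
\begin{equation}\label{eq:sets}
\binom{a+b}{a}^{-1}\,\frac{|A\cup B|!\cdot|A\cap B|!}{|A|!\cdot|B|!}\ \le\ \frac{e(A\cup B)\cdot e(A\cap B)}{e(A)\cdot e(B)}\ \le\ \binom{a+b}{a}.
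\end{equation}
\end{thm}

When $A$ and $B$ are both upper ideals, \emph{Fishburn's inequality} \cite{Fis} gives the lower bound without the binomial coefficient. Thus \eqref{eq:sets} is a reverse Fishburn inequality on one side, and on the other side it gives the exact cost of dropping the assumption on ideals.

Theorems~\ref{t:two} and~\ref{t:sets} are special cases of our main result. Write $X=R\sqcup D$, with $|R|=m\ge0$ and $|D|=d\ge2$. A \emph{fractional partition} of $D$ is a list of nonempty proper subsets $S_1,\dots,S_\ell\subset D$, with weights $p_1,\dots,p_\ell>0$, such that
\[
\sum_{j\,:\,x\in S_j}p_j\ =\ 1\qquad\text{for all } x\in D.
\]
Two elements of $D$ are \emph{separated} if some $S_j$ contains exactly one of them. Let $d_j:=|S_j|$, and let
\begin{equation}\label{eq:ab}
\alpha\ :=\ \binom{m+d}{d}\prod_{j=1}^\ell\binom{m+d_j}{d_j}^{-p_j},\qquad\quad
\beta\ :=\ d!\,\prod_{j=1}^\ell(d_j!)^{-p_j}.
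\end{equation}
For $S\subseteq D$, let $\eta(S):=e(R\cup S)/e(R)$. This is the expected number of ways to insert $S$ into a uniform random linear extension of~$R$.

\begin{thm}[Main theorem, see \S\ref{ss:proof-main}]\label{t:main}
For every poset on $X=R\sqcup D$ and every fractional partition of~$D$, we have:
\begin{equation}\label{eq:main}
\alpha\ \le\ \frac{\eta(D)}{\eta(S_1)^{p_1}\cdots\,\eta(S_\ell)^{p_\ell}}\ \le\ \beta.
\end{equation}
The lower bound is an equality if and only if every two separated elements are comparable, and every element of $R$ is incomparable to every element of~$D$. The upper bound is an equality if and only if every two separated elements are incomparable, and every element of $R$ is comparable to every element of~$D$.
\end{thm}

In particular, both bounds are attained for every $m$ and every fractional partition: take $P=C_d+C_m$ and $P=A_d\oplus C_m$, respectively.

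\subsection{Stanley type inequalities}\label{ss:intro-Stanley}
Fix $z\in X$. For a subset $A\ni z$, let $e_k(A)$ be the number of linear extensions $f$ of $A$ with $f(z)=k$. The upper bound in Theorem~\ref{t:CP} was derived from the same bound for the numbers $e_k$, see \cite[Thm~6.3]{CP}. This version also extends to arbitrary subsets.

\begin{thm}[see \S\ref{ss:proof-Stanley}]\label{t:fixed}
Let $X=R\sqcup D$ be as above, let $z\in R$ and $1\le k\le m$. Suppose that every element of $D$ lies in exactly $s\ge1$ of the nonempty proper subsets $S_1,\dots,S_\ell\subset D$. Then:
\begin{equation}\label{eq:fixed}
e_k(X)^{s}\cdot e_k(R)^{\ell-s}\ \le\ \frac{(d!)^s}{d_1!\cdots d_\ell!}\ \prod_{j=1}^\ell e_k(R\cup S_j).
\end{equation}
This is an equality for $P=(A_d\oplus C_{m-1})+\{z\}$, where $D$ is the ground set of~$A_d$.
\end{thm}

For a nonempty $A\subseteq X$ and a uniform random linear extension~$f$, let $f_{\min}(A):=\min_{x\in A}f(x)$. The \emph{extended Stanley inequality} \cite[Conj.~1.5]{CP} asserts that $f_{\min}(A)$ always has a log-concave distribution. This is false (Example~\ref{ex:counter}), but here minimality is the right remedy.

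\begin{thm}[see \S\ref{ss:proof-Stanley}]\label{t:Stanley}
Let $A$ be a nonempty set of minimal elements of $P$, and let $2\le k\le n-1$. Then:
\begin{equation}\label{eq:Stanley}
\Pb[f_{\min}(A)=k]^2\ \ge\ \Pb[f_{\min}(A)=k-1]\cdot\Pb[f_{\min}(A)=k+1].
\end{equation}
\end{thm}

\subsection{Background and historical remarks}\label{ss:intro-back}
In poset theory, the lower bound in Theorem~\ref{t:CP} is a case of Fishburn's inequality. Chan and Pak generalized that inequality to differences of ideals in \cite{CP-multi}, and recently gave its equality conditions in \cite{CP-eq}, where earlier work of Brightwell on this question is also discussed. Their proof of the upper bound uses the combinatorial atlas. We refer to \cite{CP-surv} for a survey.

In convex geometry, the Loomis--Whitney inequality was extended to fractional partitions by Finner \cite{Fin} and Bollob\'as--Thomason \cite{BT}. Meyer's dual inequality for sections was extended in the same way by Liakopoulos \cite{Lia}, with equality cases found in \cite{BFK}. These results correspond to $R=\varnothing$. Versions with $R\ne\varnothing$ are called \emph{local}. The first local upper bound is in \cite{GHP}, and further bounds in both directions are in \cite{BGL}. For two subsets, the sharp local inequalities on both sides are due to Alonso-Guti\'errez, Artstein-Avidan, Gonz\'alez Merino, Jim\'enez and Villa \cite{AAGJV}.

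For general fractional partitions, Alonso-Guti\'errez, Bernu\'es, Brazitikos and Carbery proved the sharp local upper bound \cite[Thm~1.5]{ABBC}. Their general lower bound \cite[Thm~1.7]{ABBC} has the constant $d^{-d}\prod_j d_j^{\,p_jd_j}$ where we need the larger constant~$1/\beta$. Al\'ias, Gonz\'alez Merino and Mar\'in Gimeno \cite{AGM} obtained a sharp lower bound for the class of $1$-reducible covers.

\subsection{Discussion}\label{ss:intro-disc}
Let us say which parts of this paper are borrowed. Our first observation is that deletion inequalities are local Loomis--Whitney inequalities for the chain polytope, whose coordinate sections and projections coincide. Given this, the inequalities \eqref{eq:two} and \eqref{eq:sets} follow from \cite{AAGJV}, and the upper bound in \eqref{eq:main} follows from \cite{ABBC}. Similarly, Theorem~\ref{t:fixed} is an application of a recent inequality of Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX}.

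Further arguments are needed for the lower bound in \eqref{eq:main}, for the equality conditions, and for Theorem~\ref{t:incomp}. We prove both sides of \eqref{eq:main} at once, using Ball's convex bodies \cite{Ball} to reduce to the case $R=\varnothing$. This proof needs neither the atlas nor the Alexandrov--Fenchel inequality, which answers the question in \cite[\S8.2]{CP} as far as Theorem~\ref{t:CP} is concerned.

\subsection{Paper structure}
Section~\ref{s:notation} fixes the notation. Section~\ref{s:ex} contains special cases, and the posets which show that Theorem~\ref{t:incomp} is optimal. The geometric inequalities are proved in Section~\ref{s:geom}, which makes no mention of posets. They are applied in Section~\ref{s:proof}. Open problems are collected in Section~\ref{s:finrem}.

\section{Notations}\label{s:notation}

We write $C_n$ and $A_n$ for the chain and the antichain with $n$ elements. The \emph{parallel sum} $P+Q$ is the disjoint union of $P$ and~$Q$. In the \emph{linear sum} $P\oplus Q$, all of $P$ lies below all of~$Q$.

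For $S\subseteq X$, we view $\rr^S$ as a coordinate subspace of $\rr^X$, and write $v_S$ for the projection of $v$ onto it. The coordinate vectors are $\one_x$, and $\rr_+:=[0,\infty)$. Volumes of subsets of $\rr^S$ are $|S|$-dimensional.

A norm on $\rr^X$ is \emph{unconditional} if it is invariant under sign changes of the coordinates. A \emph{convex corner} is a set $K=\{v\in\rr_+^X:\|v\|\le1\}$, where $\|\cdot\|$ is an unconditional norm. Such a set is closed under decreasing the coordinates within $\rr^X_+$. Hence the section $K_S:=K\cap\rr^S$ is also the projection of $K$ onto $\rr^S$. Let
\begin{equation}\label{eq:nu}
\nu_K(S)\ :=\ |S|!\,\vol(K_S)\ =\ \int_{\rr^S_+}e^{-\|v\|}\,dv,\qquad \nu_K(\varnothing):=1.
\end{equation}

The \emph{order polytope} $\cO(P)$ is the set of $t\in[0,1]^X$ with $t_x\le t_y$ for all $x\prec y$. The \emph{chain polytope} $\cC(P)$ is the convex corner of the norm
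\[
\|v\|_P\ :=\ \max\Big\{\sum_{x\in C}|v_x|\ :\ C\text{ is a chain in }P\Big\}.
\]
By a theorem of Stanley \cite{Sta2}, both polytopes have volume $e(P)/n!$. The section $\cC(P)_S$ is the chain polytope of the induced subposet on~$S$, so
\begin{equation}\label{eq:key}
\nu_{\cC(P)}(S)\ =\ e(S)\qquad\text{for every } S\subseteq X.
\end{equation}

\section{Examples and special cases}\label{s:ex}

\subsection{Basic examples}
We begin with the form of \eqref{eq:two} for many elements.

\begin{cor}\label{c:many}
For all distinct elements $x_1,\dots,x_d\in X$, where $d\ge2$, we have the sharp bounds
\[
\frac{(n/d)^d}{\binom nd}\ \le\ \frac{e(P)^{d-1}\cdot e(P-x_1-\ldots-x_d)}{e(P-x_1)\cdots e(P-x_d)}\ \le\ \frac{d^d}{d!}\,.
\]
\end{cor}

\begin{proof}
Take $D=\{x_1,\dots,x_d\}$, $S_j=D-x_j$ and $p_j=\frac1{d-1}$, and raise \eqref{eq:main} to the power $d-1$.
\end{proof}

\begin{ex}
Let $\lambda,\mu$ be Young diagrams, viewed as subsets of $\mathbb N^2$ with the product order. Let $a=|\lambda-\mu|$ and $b=|\mu-\lambda|$. Then \eqref{eq:sets} bounds the numbers of standard Young tableaux:
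\[
|\SYT(\lambda\cup\mu)|\cdot|\SYT(\lambda\cap\mu)|\ \le\ \binom{a+b}{a}\,|\SYT(\lambda)|\cdot|\SYT(\mu)|.
\]
This is an equality when $\lambda$ is a row and $\mu$ is a column.
\end{ex}

\begin{ex}\label{ex:counter}
Let $P=C_3+\{y\}$, let $x$ be the top element of $C_3$, and let $A=\{x,y\}$. There are four linear extensions, given by $f(y)=1,2,3,4$. They have $f_{\min}(A)=1,2,3,3$, respectively. Thus \eqref{eq:Stanley} fails for $k=2$, since $1^2<1\cdot2$.
\end{ex}

\subsection{Posets with extreme deletion ratios}\label{ss:ex-extreme}
Let $n\ge3$, let $R:=X-x-y$, and let $t$ be a uniform random point of $\cO(P-x-y)$. The values available for the coordinate $t_x$ form an interval of length
\[
w_x(t)\ :=\ \min\big(\{1\}\cup\{t_v: v\in R,\ v\succ x\}\big)\,-\,\max\big(\{0\}\cup\{t_v: v\in R,\ v\prec x\}\big).
\]
Define $w_y$ in the same way. Suppose that $x$ and $y$ are incomparable, or that some element lies strictly between them. Then the fiber of $\cO(P)$ over $t$ is a $w_x(t)\times w_y(t)$ rectangle. The volume formula for order polytopes now gives
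\begin{equation}\label{eq:windows}
\rho(P,x,y)\ =\ \frac{n}{n-1}\cdot\frac{\Eb[w_x\,w_y]}{\Eb[w_x]\cdot\Eb[w_y]}\,.
\end{equation}

We build $P-x-y$ from a chain, called the \emph{spine}, by two operations. To \emph{pad} a pair $a\prec b$ of spine elements $N$ times, add $N$ new elements $v$ subject only to $a\prec v\prec b$ and transitivity. This multiplies the joint density of the spine coordinates by $(t_b-t_a)^N$, up to a constant. We allow the formal symbols $a=\hat0$ and $b=\hat1$, which impose no relation, with $t_{\hat0}=0$ and $t_{\hat1}=1$.

To \emph{freeze} spine elements $c_1\prec\dots\prec c_r$ at rational points $0<\gamma_1<\dots<\gamma_r<1$, pad each pair $(c_i,c_{i+1})$ exactly $M(\gamma_{i+1}-\gamma_i)$ times, for $0\le i\le r$. Here $c_0=\hat0$, $c_{r+1}=\hat1$, $\gamma_0=0$ and $\gamma_{r+1}=1$. The new factor is a Dirichlet density, which converges weakly to the point mass at $(\gamma_1,\dots,\gamma_r)$ as $M\to\infty$ along common multiples of the denominators. In this limit, the expectations of continuous functions of the spine coordinates become conditional expectations given $t_{c_i}=\gamma_i$, and $\frac n{n-1}\to1$. In both examples below this limit is taken first.

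\begin{ex}\label{ex:23}
Take the spine $c_1\prec z_1\prec z_2\prec c_2$, and let $c_1\prec x\prec z_2$ and $z_1\prec y\prec c_2$. Then $x$ and $y$ are incomparable. For a large integer $L$, pad each of $(\hat0,z_1)$ and $(z_2,\hat1)$ exactly $L^3$ times, and freeze $c_1,c_2$ at $\frac12(1\mp L^{-2})$. Write $t_{z_i}=\frac12(1+s_iL^{-2})$. The density of $(s_1,s_2)$ on $\{-1\le s_1\le s_2\le1\}$ is proportional to
\[
(1+s_1L^{-2})^{L^3}\,(1-s_2L^{-2})^{L^3}\ =\ \exp\big(-L(s_2-s_1)+O(1/L)\big).
\]
As $L\to\infty$, the pair $(s_1,s_2)$ converges in law to $(s,s)$, where $s$ is uniform on $[-1,1]$. The lengths $w_x$ and $w_y$ are proportional to $1+s_2$ and $1-s_1$. By \eqref{eq:windows}, the deletion ratio tends to $\Eb[1-s^2]=\frac23$.
\end{ex}

\begin{ex}\label{ex:2}
Take the spine $c_1\prec z_1\prec c_2\prec c_3\prec z_2\prec c_4$, and let $c_1\prec x\prec z_1$ and $c_3\prec y\prec z_2$. Then $x\prec c_2\prec y$. Fix an integer $N\ge1$, let $L$ be a large even integer, and let $\gamma:=\frac12(1-L^{-2})$. Pad the pairs $(\hat0,z_1)$, $(z_1,z_2)$ and $(z_2,\hat1)$ exactly $\gamma L^7$, $L^5$ and $\gamma(L^7+L^4)$ times, respectively. Freeze $c_1,\dots,c_4$ at
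\[
\gamma,\qquad \gamma+NL^{-4},\qquad 1-\gamma,\qquad 1-\gamma+NL^{-4}.
\]
Write $w_x=s_1L^{-4}$ and $w_y=s_2L^{-4}$. The density of $(s_1,s_2)$ on $[0,N]^2$ is proportional to
\begin{multline*}
\Big(1+\frac{s_1}{\gamma L^4}\Big)^{\gamma L^7}\Big(1+\frac{s_2-s_1}{L^2}\Big)^{L^5}\Big(1-\frac{s_2}{\gamma L^4}\Big)^{\gamma(L^7+L^4)}\\
=\ \exp\Big(-s_2-\frac L2\,(s_2-s_1)^2+O_N(1/L)\Big).
\end{multline*}
As $L\to\infty$, the pair $(s_1,s_2)$ converges in law to $(s,s)$, where $s$ has density proportional to $e^{-s}$ on $[0,N]$. By \eqref{eq:windows}, the deletion ratio tends to $\Eb[s^2]/\Eb[s]^2$. This tends to $2$ as $N\to\infty$.
\end{ex}

\section{Correlation inequalities from convex geometry}\label{s:geom}

In the first two subsections we fix a fractional partition of~$D$, and use $\alpha,\beta$ from \eqref{eq:ab}. Note that $\sum_jp_jd_j=d$.

\subsection{Convex corners}
The two lemmas in this subsection are known. We include proofs since we need their equality cases in a specific form. The first is due to \cite{BT,Fin,Lia}, see also \cite{BFK}. We follow Shearer's entropy argument and the transport argument of Barthe \cite{Bar}.

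\begin{lemma}\label{l:global}
Let $K\subset\rr_+^D$ be a convex corner with norm $\|\cdot\|$. Then:
\begin{equation}\label{eq:global}
1\ \le\ \frac{\nu_K(D)}{\prod_j\nu_K(S_j)^{p_j}}\ \le\ \beta.
\end{equation}
If the lower bound is an equality, then $\|v\|=\sum_jp_j\|v_{S_j}\|$ for all $v\in\rr_+^D$. If the upper bound is an equality, then $K_{\{x,y\}}=K_{\{x\}}\times K_{\{y\}}$ for all separated $x,y\in D$.
\end{lemma}

\begin{proof}
Fix any linear order $<$ on $D$. For the upper bound, let $Z$ be a uniform random point of~$K$. Each $Z_S$ has a bounded density with support $K_S$, so its differential entropy $\Ent(Z_S)$ is finite and at most $\log\vol(K_S)$. By the chain rule, and since conditioning does not increase entropy,
\begin{align*}
\log\vol(K)\ &=\ \sum_jp_j\sum_{y\in S_j}\Ent\big(Z_y\mid Z_x:\,x<y\big)\\
&\le\ \sum_jp_j\sum_{y\in S_j}\Ent\big(Z_y\mid Z_x:\,x<y,\ x\in S_j\big)\\
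&=\ \sum_jp_j\Ent(Z_{S_j})\ \le\ \sum_jp_j\log\vol(K_{S_j}).
\end{align*}
This is the upper bound. Suppose that it is an equality, and that $y\in S_j$, $x\notin S_j$. Choose an order which starts with $x<y$. Then $\Ent(Z_y\mid Z_x)=\Ent(Z_y)$, so $Z_x$ and $Z_y$ are independent. Therefore the support of $(Z_x,Z_y)$ is a product.

For the lower bound, consider the probability density $\sigma_j(v):=e^{-\|v\|}/\nu_K(S_j)$ on $\rr_+^{S_j}$. It is positive and continuous, as are all its marginals. Define the Knothe map $T^j:(0,1)^{S_j}\to(0,\infty)^{S_j}$ recursively: $T^j_y(u)$ is the $u_y$-quantile of the conditional law of $v_y$ under $\sigma_j$, given that $v_x=T^j_x(u)$ for all $x<y$ in~$S_j$. Thus $T^j_y$ depends only on the $u_x$ with $x\le y$, and as a function of $u_y$ it is an increasing bijection $(0,1)\to(0,\infty)$. Both $T^j_y$ and $\partial_yT^j_y>0$ are continuous, and
\[
\sigma_j\big(T^j(u)\big)\prod_{y\in S_j}\partial_yT^j_y(u)\ =\ 1.
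\]
Let $T(u):=\sum_jp_jT^j(u_{S_j})$ for $u\in(0,1)^D$. Each $T_y$ is a convex combination of the $T^j_y$ with $y\in S_j$. Hence $T$ is a triangular bijection $(0,1)^D\to(0,\infty)^D$. We change variables one at a time, and then apply the triangle inequality and the AM--GM inequality:
\[
\nu_K(D)\,=\int e^{-\|T\|}\prod_{y\in D}\partial_yT_y\ du\ \ge\,\int\prod_j\Big(e^{-\|T^j\|}\prod_{y\in S_j}\partial_yT^j_y\Big)^{p_j}du\ =\ \prod_j\nu_K(S_j)^{p_j}.
\]
Suppose that this is an equality. By continuity, both inequalities we used are then equalities at every~$u$. From the AM--GM inequality we get $\partial_yT^j_y=\partial_yT_y$ for all $y\in S_j$. Integrating from $u_y=0$ gives $T^j_y=T_y$. Equality in the triangle inequality now says that $\|v\|=\sum_jp_j\|v_{S_j}\|$ for all $v=T(u)$, and these $v$ are dense in $\rr_+^D$.
\end{proof}

The second lemma combines H\"older's inequality with Berwald's inequality \cite{Ber}. From now on, let $\kappa_q:=\binom{m+q}{q}^{1/q}$.

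\begin{lemma}\label{l:1d}
Let $m\ge1$ and $\tau>0$. Let $\psi:\rr_+\to[0,1]$ be such that $\psi(0)=1$, the function $\psi^{1/m}$ is concave on $[0,\tau]$, and $\psi=0$ on $(\tau,\infty)$. Define
\[
M_q(\psi)\ :=\ \Big(q\int_0^\infty r^{q-1}\psi(r)\,dr\Big)^{1/q}.
\]
Then, for all integers $1\le q<d$, we have:
\[
M_q(\psi)\ \le\ M_d(\psi)\ \le\ \frac{\kappa_q}{\kappa_d}\,M_q(\psi).
\]
Equality on the left implies that $\psi$ is a.e.\ equal to the indicator function of an interval $[0,c]$. Equality on the right implies that $\psi(r)=\max\{1-r/c,0\}^m$ a.e., for some $c>0$.
\end{lemma}

\begin{proof}
Suppose $M_q(\psi_1)=M_q(\psi_2)$, and that for some $r_0\ge0$ we have $\psi_1\ge\psi_2$ on $[0,r_0)$ and $\psi_1\le\psi_2$ on $(r_0,\infty)$. Then
\[
\int_0^\infty r^{d-1}(\psi_2-\psi_1)\,dr\ =\ \int_0^\infty\big(r^{d-q}-r_0^{d-q}\big)\,r^{q-1}(\psi_2-\psi_1)\,dr\ \ge\ 0.
\]
So $M_d(\psi_1)\le M_d(\psi_2)$, with equality only if $\psi_1=\psi_2$ a.e.

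For the left inequality, let $\psi_1$ be the indicator function of $[0,c]$, where $c=M_q(\psi)$, and let $\psi_2=\psi$. Here $r_0=c$ and $M_q(\psi_1)=M_d(\psi_1)=c$.

For the right inequality, let $\psi_1=\psi$ and $\psi_2(r)=\max\{1-r/c,0\}^m$, where $c=\kappa_qM_q(\psi)$. The beta integral gives $M_q(\psi_2)=c/\kappa_q$ and $M_d(\psi_2)=c/\kappa_d$. If $\psi(r)>\psi_2(r)$, then $r\le\tau$ and $\psi(r)^{1/m}>1-r/c$, so $\psi\ge\psi_2$ on $[0,r]$ by concavity. We can therefore take $r_0$ to be the supremum of such~$r$, or $r_0=0$ if there are none.
\end{proof}

\subsection{The local inequality}
We use the following theorem of Ball \cite[Thm~5]{Ball}. If $\varphi:\rr^D\to\rr_+$ is even and log-concave with $0<\int\varphi<\infty$, then for every $q\ge1$ the formula
\begin{equation}\label{eq:Ball}
\|v\|_{(q)}\ :=\ \Big(q\int_0^\infty r^{q-1}\varphi(rv)\,dr\Big)^{-1/q},\qquad v\ne0,
\end{equation}
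defines a norm on $\rr^D$.

\begin{prop}\label{p:local}
Let $K\subset\rr_+^{R\sqcup D}$ be a convex corner, where $|R|=m\ge1$. For $S\subseteq D$ and $v\in\rr_+^D$, let
\[
\eta_K(S):=\frac{\nu_K(R\cup S)}{\nu_K(R)}\,,\qquad F(v):=\{u\in\rr_+^R:u+v\in K\},\qquad\varphi(v):=\frac{\vol F(v)}{\vol K_R}\,.
\]
Then:
\[
\alpha\ \le\ \frac{\eta_K(D)}{\prod_j\eta_K(S_j)^{p_j}}\ \le\ \beta.
\]
If the lower bound is an equality, then for every $x\in D$ the function $r\mapsto\varphi(r\one_x)$ is a.e.\ the indicator function of some $[0,c]$. If the upper bound is an equality, then each of these functions is a.e.\ of the form $\max\{1-r/c,0\}^m$.
\end{prop}

\begin{proof}
The function $\varphi$ is nonincreasing in each coordinate, vanishes outside $K_D$, and has $\varphi(0)=1$. By the Brunn--Minkowski inequality, $\varphi^{1/m}$ is concave on $K_D$. Extend $\varphi$ to $\rr^D$ so that it is invariant under sign changes. The extension is log-concave, since $\varphi$ is log-concave and nonincreasing on $\rr_+^D$. Hence \eqref{eq:Ball} is an unconditional norm. Let $B_q\subset\rr_+^D$ be its convex corner.

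If $|S|=q$, then integration in polar coordinates gives $\vol\big((B_q)_S\big)=\int_{\rr_+^S}\varphi$. By Fubini's theorem this equals $\vol(K_{R\cup S})/\vol(K_R)$. In other words,
\begin{equation}\label{eq:Bq}
\nu_{B_q}(S)\ =\ \kappa_q^{-q}\,\eta_K(S)\qquad\text{whenever } |S|=q.
\end{equation}
Next, apply Lemma~\ref{l:1d} to $\psi(r)=\varphi(rv)$, for which $M_q(\psi)=1/\|v\|_{(q)}$. We obtain
\begin{equation}\label{eq:nest}
B_q\ \subseteq\ B_d\ \subseteq\ \frac{\kappa_q}{\kappa_d}\,B_q\qquad\text{for all } 1\le q<d.
\end{equation}
Take $q=d_j$, intersect with $\rr^{S_j}$, and use \eqref{eq:Bq}:
\begin{equation}\label{eq:sandwich}
\kappa_{d_j}^{-d_j}\,\eta_K(S_j)\ \le\ \nu_{B_d}(S_j)\ \le\ \kappa_d^{-d_j}\,\eta_K(S_j).
\end{equation}
Now apply Lemma~\ref{l:global} to the single convex corner $B_d$. Together with \eqref{eq:Bq} for $S=D$ and with \eqref{eq:sandwich}, it gives
\[
\prod_j\big(\kappa_{d_j}^{-d_j}\,\eta_K(S_j)\big)^{p_j}\ \le\ \kappa_d^{-d}\,\eta_K(D)\ \le\ \beta\,\kappa_d^{-d}\prod_j\eta_K(S_j)^{p_j}.
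\]
These are the desired bounds.

If one of them is an equality, then the corresponding side of \eqref{eq:sandwich} is an equality for every~$j$. Nested convex bodies of equal volume coincide, so the corresponding inclusion in \eqref{eq:nest}, with $q=d_j$, is an equality on $\rr^{S_j}$. Given $x\in D$, choose $S_j\ni x$. Then the corresponding side of Lemma~\ref{l:1d} is an equality for $\psi(r)=\varphi(r\one_x)$ and $q=d_j<d$. This proves the last two claims.
\end{proof}

\subsection{Products of concave functions}
On an interval the next lemma is classical, see \cite{Barnes}. We obtain it in all dimensions by localization.

\begin{lemma}\label{l:23}
Let $g,h:K\to\rr_+$ be continuous concave functions on a convex body $K\subset\rr^m$. Then $\Eb[gh]\ge\frac23\,\Eb[g]\,\Eb[h]$, where the expectation is over a uniform random point of~$K$.
\end{lemma}

\begin{proof}
We first prove the same inequality for a random point $s\in[-1,1]$ with density proportional to $e^{\lambda s}$, where $\lambda\in\rr$. Let $Q(g,h):=\Eb[gh]-\frac23\Eb[g]\Eb[h]$.

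Suppose that $g$ and $h$ are affine. Then they are nonnegative combinations of $1+s$ and $1-s$. Since $Q$ is bilinear and $Q(g,g)\ge0$ for every~$g$, it suffices to check that $Q(1+s,1-s)\ge0$. For $\lambda=0$ this is an equality. For $\lambda\ne0$, we have $\Eb[s]=\coth\lambda-1/\lambda$ and $\Eb[1-s^2]=2\,\Eb[s]/\lambda$. Therefore
\[
\tfrac32\,\lambda^2\sinh^2\!\lambda\cdot Q(1+s,1-s)\,=\,\lambda^2+\lambda\sinh\lambda\cosh\lambda-2\sinh^2\!\lambda\,=\,\sum_{i\ge3}\frac{i-2}{2}\cdot\frac{(2\lambda)^{2i}}{(2i)!}\,\ge\,0.
\]

Now let $g$ and $h$ be concave on $[-1,1]$. We claim that $Q(g,h)\ge Q(\tilde g,h)$ for some affine $\tilde g\ge0$. We may assume that $h\not\equiv0$. The function $h_0:=h-\frac23\Eb[h]$ is concave with positive mean, so $\{h_0\ge0\}$ is an interval $[s_1,s_2]$ with $s_1<s_2$. Let $\tilde g$ be the affine function which agrees with $g$ at $s_1$ and~$s_2$. Then $g\ge\tilde g\ge0$ on this interval, and $\tilde g\ge g\ge0$ outside of it. Hence $(g-\tilde g)h_0\ge0$ everywhere, and the claim follows from $Q(g,h)=\Eb[gh_0]$. Applying the claim to each argument in turn reduces the inequality to the affine case.

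Finally, we use the localization theorem of Fradelizi and Gu\'edon \cite[Thm~2]{FG}, in the following form. Let $\xi,\zeta:K\to\rr$ be continuous. Consider the log-concave probability measures $\mu$ on $K$ with $\int\xi\,d\mu\ge0$, and assume that there is one. Then the supremum of $\int\zeta\,d\mu$ over these measures is attained at a point mass, or at a measure with log-affine density on a segment in~$K$.

Let $c$ be the mean of $h$ on $K$, and take $\xi=h-c$ and $\zeta=g\,(\frac23c-h)$. For the maximizer $\mu$, the one-dimensional case (trivial for a point mass) gives
\[
\int gh\,d\mu\ \ge\ \tfrac23\int g\,d\mu\int h\,d\mu\ \ge\ \tfrac23\,c\int g\,d\mu.
\]
So the supremum is at most zero. The uniform measure on $K$ is among the measures considered, and the lemma follows.
\end{proof}

\section{Proof of correlation inequalities}\label{s:proof}

\subsection{Deletion of subsets}\label{ss:proof-main}
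We need two product formulas for disjoint subsets $S,S'\subseteq X$. If every element of $S$ is comparable to every element of $S'$, then $\|v+v'\|_P=\|v\|_P+\|v'\|_P$ for all $v\in\rr^S$, $v'\in\rr^{S'}$. By \eqref{eq:nu} and \eqref{eq:key}, this gives
\begin{equation}\label{eq:join}
e(S\cup S')\ =\ e(S)\,e(S').
\end{equation}
If every element of $S$ is incomparable to every element of $S'$, then counting shuffles gives
\begin{equation}\label{eq:par}
\frac{e(S\cup S')}{|S\cup S'|!}\ =\ \frac{e(S)}{|S|!}\cdot\frac{e(S')}{|S'|!}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $K:=\cC(P)$. By \eqref{eq:key}, the inequality \eqref{eq:main} is Lemma~\ref{l:global} when $m=0$, and Proposition~\ref{p:local} when $m\ge1$. We prove the equality conditions in two steps.

\smallskip
\emph{Step 1: relations between $R$ and $D$.} Suppose $m\ge1$, and let $x\in D$, $z\in R$. In the notation of Proposition~\ref{p:local}, the set $F(r\one_x)$ is empty for $r>1$, while
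\[
(1-r)\,K_R\ \subseteq\ F(r\one_x)\ \subseteq\ K_R\qquad\text{for } 0\le r\le1.
\]
Thus the constant $c$ in both equality cases of the proposition must be~$1$.

If the lower bound in \eqref{eq:main} is an equality, then $\varphi(r\one_x)=1$ for some $0<r<1$. Comparing volumes, we get $F(r\one_x)=K_R$. Hence $\one_z+r\one_x\in K$, so $x$ and $z$ are incomparable. If the upper bound is an equality, then $\varphi(r\one_x)=(1-r)^m$ for some $0<r<1$, and $F(r\one_x)=(1-r)K_R$. Hence $\one_z+r\one_x\notin K$, so $x$ and $z$ are comparable.

The conditions on $R$ in the theorem are therefore necessary. Let
\[
\theta\ :=\ e(D)\prod_je(S_j)^{-p_j}.
\]
If all of $R$ is incomparable to all of $D$, then the middle term of \eqref{eq:main} equals $\alpha\theta$, by \eqref{eq:par}. If all of $R$ is comparable to all of $D$, then it equals $\theta$, by \eqref{eq:join}. Both statements also hold for $m=0$. It remains to decide when $\theta=1$ and when $\theta=\beta$.

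\smallskip
\emph{Step 2: relations inside $D$.} Apply Lemma~\ref{l:global} to $K_D$, and let $x,y\in D$ be separated. If $\theta=\beta$, then $\one_x+\one_y\in K$, so $x$ and $y$ are incomparable. If $\theta=1$, then $x$ and $y$ are comparable, since otherwise
\[
1\ =\ \|\one_x+\one_y\|_P\ =\sum_{j\,:\,S_j\cap\{x,y\}\ne\varnothing}p_j\ >\ 1.
\]

For the converse, note that not being separated is an equivalence relation on~$D$. Let $D_1,\dots,D_h$ be its classes. Each $S_j$ is a union of classes, and the sets $S_j$ containing a given class have total weight~$1$. If separated elements are always comparable, then \eqref{eq:join} gives
\[
\prod_je(S_j)^{p_j}\ =\ \prod_j\ \prod_{i\,:\,D_i\subseteq S_j}e(D_i)^{p_j}\ =\ \prod_ie(D_i)\ =\ e(D),
\]
so $\theta=1$. If separated elements are always incomparable, then by \eqref{eq:par} the same calculation applies to $e(S)/|S|!$ in place of $e(S)$, so $\theta=\beta$.
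\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:two} and~\ref{t:sets}]
If $a=0$ or $b=0$, then all three terms in \eqref{eq:sets} equal~$1$. Otherwise, apply Theorem~\ref{t:main} to the subposet on $A\cup B$, with $R=A\cap B$, $S_1=A-B$, $S_2=B-A$ and $p_1=p_2=1$. This gives \eqref{eq:sets}.

The case $A=X-x$, $B=X-y$ is \eqref{eq:two}. Its lower bound is an equality exactly when $x,y$ are comparable to each other and to nothing else, that is, when $P=C_2+Q$. Its upper bound is an equality exactly when $x,y$ are incomparable and every other element is comparable to both. Such an element cannot lie between $x$ and $y$, so it is below both or above both. This means that $P=Q\oplus A_2\oplus Q'$.
\end{proof}

\subsection{Incomparable elements}\label{ss:proof-incomp}
Here we return to the setting of \S\ref{ss:ex-extreme}.

\begin{proof}[Proof of Theorem~\ref{t:incomp}]
For $n=2$ we have $\rho(P,x,y)=2$. For $n\ge3$, the functions $w_x$ and $w_y$ are continuous, concave and nonnegative on $\cO(P-x-y)$. So \eqref{eq:incomp} follows from \eqref{eq:windows} and Lemma~\ref{l:23}. The remaining bounds are in Theorem~\ref{t:two}. For incomparable pairs, optimality follows from Example~\ref{ex:23} and from $P=A_2$. For comparable pairs, it follows from $P=C_2+C_{n-2}$ with $n\to\infty$, and from Example~\ref{ex:2}.
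\end{proof}

\subsection{Stanley type inequalities}\label{ss:proof-Stanley}
We write $\MV$ for the mixed volume, and $K[i]$ for $i$ copies of the body~$K$. Fix $z\in X$, and let $\cO_0,\cO_1\subset\rr^{X-z}$ be the faces of $\cO(P)$ given by $t_z=0$ and $t_z=1$. Stanley \cite[\S3]{Sta1} showed that
\[
e_k(X)\ =\ (n-1)!\,\MV\big(\cO_1[k-1],\,\cO_0[n-k]\big).
\]
Deleting an element $x$ amounts to replacing one copy of $\cO_0$ by the segment $I_x:=[0,\one_x]$.

\begin{lemma}\label{l:mixed}
For every $T\subseteq X-z$ and $1\le k\le n-|T|$, we have:
\[
e_k(X-T)\ =\ (n-1)!\,\MV\big(\cO_1[k-1],\ \cO_0[n-k-|T|],\ (I_x)_{x\in T}\big).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the projection which forgets the coordinates in~$T$. Every $t\in\cO(P-T)$ extends to a point of $\cO(P)$, by setting $t_x:=\max(\{0\}\cup\{t_v:v\prec x,\ v\notin T\})$ for $x\in T$. Hence $\pi\cO_0$ and $\pi\cO_1$ are the faces $t_z=0$ and $t_z=1$ of $\cO(P-T)$. By the projection formula \cite[Thm~5.3.1]{Sch}, the right side in the lemma equals
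\[
(n-1-|T|)!\,\MV\big(\pi\cO_1[k-1],\ \pi\cO_0[n-k-|T|]\big).
\]
Now apply Stanley's formula to $P-T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
We use the following case of \cite[Cor.~1.6]{HMWX}. Let $K$, $(J_x)_{x\in D}$ and $G_1,\dots,G_h$ be nonempty compact convex sets in $\rr^{d+h}$. For $T\subseteq D$, let
\[
W(T)\ :=\ \frac{1}{(d-|T|)!}\ \MV\big((J_x)_{x\in T},\ K[d-|T|],\ G_1,\dots,G_h\big).
\]
If every element of $D$ lies in exactly $r\ge1$ of the sets $T_1,\dots,T_\ell$, then
\[
W(D)^r\cdot W(\varnothing)^{\ell-r}\ \le\ W(T_1)\cdots W(T_\ell).
\]

Take $K=\cO_0$ and $J_x=I_x$, and let the bodies $G_i$ be $\cO_1[k-1]$ and $\cO_0[m-k]$. Take $T_j=D-S_j$ and $r=\ell-s$, which is positive since the $S_j$ are proper subsets. By Lemma~\ref{l:mixed}, we have $(n-1)!\,W(D-S)=e_k(R\cup S)/|S|!$, and \eqref{eq:fixed} follows. For the poset in the theorem we have $e_k(R\cup S)=|S|!$, which gives equality.
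\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Stanley}]
Let $P'$ be obtained from $P$ by adding a new minimal element $z$, with $z\prec v$ exactly when $v\succcurlyeq x$ for some $x\in A$. Fix $x\in A$. Since $x$ is minimal in~$P$, renaming $z$ as $x$ is a bijection from the linear extensions of $P'-x$ with $f(z)=k$ to the linear extensions of $P$ with $f(x)=f_{\min}(A)=k$. Apply Lemma~\ref{l:mixed} to $P'$ with $T=\{x\}$, and sum over $x\in A$. By linearity of the mixed volume,
\[
e(P)\cdot\Pb[f_{\min}(A)=k]\ =\ n!\,\MV\Big(\cO_1[k-1],\ \cO_0[n-k],\ \sum_{x\in A}I_x\Big)\qquad\text{for } 1\le k\le n,
\]
where $\cO_0,\cO_1$ are now faces of $\cO(P')$. The right side is log-concave in $k$ by the Alexandrov--Fenchel inequality \cite[Thm~7.3.1]{Sch}.
\end{proof}

\section{Final remarks}\label{s:finrem}

\subsection{}
Theorem~\ref{t:CP} was modeled on an inequality of Kahn for random matchings \cite{Kahn}, in which a similar ratio lies between $\frac12$ and $2$ for every pair of vertices, see \cite[\S1.5]{CP}. By Theorem~\ref{t:two}, the same two constants work for every pair of poset elements.

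\subsection{}
There is no positive lower bound to accompany Theorem~\ref{t:fixed}. Let $P=(\{x,y\}\oplus\{z\})+C_1$, where $x,y$ are incomparable. Then $e_2(X)=0$, while $e_2(X-x)$, $e_2(X-y)$ and $e_2(X-x-y)$ all equal~$1$. We have not determined the equality cases of \eqref{eq:fixed}.

\subsection{}
Unlike \eqref{eq:two}, the bound \eqref{eq:incomp} is only shown to be optimal in the limit. We do not know the minimum of the deletion ratio over incomparable pairs for a given~$n$.

\subsection{}
Our proofs are not injective. The question in \cite[\S8.1]{CP}, whether the difference between the two sides of such inequalities is in $\#\mathsf P$, is not settled here, even for the upper bound in Theorem~\ref{t:CP}. Note however that by Theorem~\ref{t:main}, equality in \eqref{eq:main} can be decided in polynomial time. So a negative answer cannot come from the hardness of recognizing the equality cases.

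\end{document}
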